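\documentclass[nofootinbib,aps,prd]{revtex4-1}
\usepackage{amsmath}
\newcommand{\df}{\mathrm{d}}
\newcommand{\img}{\mathrm{i}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\nn}{\nonumber}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eq}[1]{Eq.~\eqref{eq:#1}}

\begin{document}

\title{Factorization violation for vector angularities at four loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vector angularities $\vec\tau_a$ connect the Drell-Yan transverse momentum
($a=0$), which factorizes, to observables for which factorization is expected
to fail. So far this failure has been estimated with a model of multi-parton
interactions. We calculate it in perturbative QCD. It starts at order
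$\al_s^4$, where it is due to the rescattering of two partons. We obtain the
complete term at this order for partonic momentum fractions below one, in all
channels and with full color dependence, together with the two highest
logarithms from the soft endpoints. For every $a\neq0$ there is a triple
logarithm proportional to $\pi^2\zeta_3\,C_FC_A\,|a|/(1+a)^2$, which is missing
from the factorized cross section at next-to-next-to-leading logarithmic (NNLL)
order. The same term is present for beam thrust, one loop before the known
coherence-violating logarithms. At fixed kinematics the violation switches off
linearly in $a$, with a coefficient that we determine analytically.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}
%======================================================================

Resummed predictions for hadron colliders start by separating the hard process,
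the two beams and the soft radiation. The delicate step is the removal of
Glauber gluons, which couple the beams directly. For Drell-Yan production this
has been achieved for the inclusive cross section and the transverse momentum
of the boson~\cite{Bodwin,CSS,Collins}. The proof sums over hadronic final
states, so it does not cover measurements on them~\cite{Gaunt}.

To explore the boundary between these cases, Bijl, Niedenzu and
Waalewijn~\cite{BNW} introduced the vector angularities
\begin{equation}\label{eq:tau}
\vec\tau_a=\sum_i\vec k_{\perp,i}\,e^{-a|y_i|}\,,\qquad a>-1\,.
\end{equation}
Let $\tilde\si(b)$ be the Fourier transform in $\vec\tau_a$ of the cross section
at fixed boson mass $Q$ and rapidity $Y$. Neglecting Glauber gluons, they found
for $Qb\gg1$
\begin{equation}\label{eq:fact}
\tilde\si_{\rm fact}=\sum_q\si_{0,q}\,H(Q^2,\mu)\,
\tilde B_q\Bigl(\frac{b}{(Qe^Y)^a},x_1,\mu\Bigr)
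\tilde B_{\bar q}\Bigl(\frac{b}{(Qe^{-Y})^a},x_2,\mu\Bigr)\tilde S(b,\mu)\,,
\end{equation}
with Born coefficient $\si_{0,q}$ and $x_{1,2}=Qe^{\pm Y}/E_{\rm cm}$. They
resummed this at NLL$'$ and used multi-parton interactions (MPI) in
\textsc{Pythia} to estimate its violation. A direct calculation was left open.

Several results bear on this problem. Rothstein and Stewart summed Glauber
exchanges between spectators into a phase~\cite{RS}, and Zeng found a
factorization-violating double spin asymmetry in a scalar-quark
model~\cite{Zeng}. Schwartz, Yan and Zhu calculated the spectator-spectator
ladders in QCD, which is the work closest to ours~\cite{SYZ}. They found that
these cancel in the spectrum of a single-scale observable, and concluded that
a Lipatov vertex is needed. The violation of collinear factorization in
amplitudes~\cite{CdFR,FSS} is now known at two loops~\cite{twoloop}, and has
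been studied for two simultaneous splittings~\cite{CDR,DVZ}. In cross sections
it produces coherence-violating logarithms. These start at four loops for
one-jettiness~\cite{BFH}, but only at five loops for zero-jettiness~\cite{BHNS}
and rapidity gaps~\cite{DFMN} in Drell-Yan.

In this paper we calculate the first correction $\Delta\tilde\si$ to \eq{fact},
which arises at four loops. For partonic momentum fractions $z_{1,2}<1$ it is
given by Eqs.~\eqref{eq:master} and \eqref{eq:G}. The endpoints $z_{1,2}\to1$
produce large logarithms,
\begin{equation}\label{eq:intro}
\frac{\Delta\tilde\si}{\tilde\si_{\rm Born}}=
-\frac{2\pi^2\zeta_3}{3}\,C_FC_A\Bigl(\frac{\al_s}{\pi}\Bigr)^4
\frac{|a|}{(1+a)^2}\,L^3+\mathcal O(L^2)\,,\qquad
L=\ln\frac{Qb}{b_0}\,,\quad b_0=2e^{-\gamma_E}\,,
\end{equation}
and we obtain the $L^2$ term as well. No Lipatov vertex is involved. The result
extends to scalar angularities, including beam thrust~\cite{STW}.

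Our derivation uses one all-order input: a matrix element between in-states has
no Glauber pinch and therefore factorizes. We justify this by the
contour-deformation argument of Refs.~\cite{CSS,Collins}, and it has the same
level of rigor as that argument. The rest is a fixed-order calculation at
leading power.

In Sec.~\ref{sec:resc} we reduce the problem to two-parton rescattering.
Sec.~\ref{sec:calc} contains the calculation and results, with color factors
and integrals collected in the Appendix. We conclude in Sec.~\ref{sec:concl}.

%======================================================================
\section{Rescattering and Glauber gluons}\label{sec:resc}
%======================================================================

We work with massless partons in $d=4-2\epsilon$ dimensions. The amplitude for
incoming partons $i,j$ to produce the boson and a hadronic state $X$ is
$A_X=\langle X,{\rm out}|J(0)|ij,{\rm in}\rangle$, where $J$ is the electroweak
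current. Inserting a complete set of in-states,
\begin{equation}\label{eq:ASF}
A=\cS F\,,\qquad F_X=\langle X,{\rm in}|J(0)|ij,{\rm in}\rangle\,,
\end{equation}
where $\cS$ is the QCD scattering matrix. (Matrix elements of this type are
discussed in Ref.~\cite{CGHM}.) With the measurement
$\cM=\cos(\vec b\cdot\vec\tau_a)$, we split the cross section as
\begin{equation}\label{eq:split}
\tilde\si=\tilde\si_{\rm in}+\Delta\tilde\si\,,\qquad
\tilde\si_{\rm in}=\langle F|\cM|F\rangle\,,\qquad
\Delta\tilde\si=\langle F|\,\cS^\dagger\cM\cS-\cM\,|F\rangle\,.
\end{equation}
Parton distributions, spin and color sums, and the constraints on $Q$ and $Y$
are implicit. These constraints involve only the total momentum of $X$, so they
commute with $\cS$. For $a=0$ the same holds for $\cM$, and $\Delta\tilde\si=0$.

The point of \eq{split} is that $F$ factorizes. In terms of in-fields,
\begin{equation}
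J(0)=\sum_n\img^n\!\int_{t_n<\dots<t_1<0}\!\df t_1\cdots\df t_n\,
\bigl[H_I(t_n),\bigl[\dots,[H_I(t_1),J_I(0)]\bigr]\bigr]\,,
\end{equation}
so in a covariant gauge only interactions in the past light cone of the hard
vertex contribute to $F$. A Glauber exchange between systems with large momenta
$p_1^+$ and $p_2^-$ takes place where they cross, at
$x^+x^-\sim1/(p_1^+p_2^-)\ll x_\perp^2$. This is outside the light cone. In
momentum space, every soft attachment to a collinear subgraph is integrated
over negative light-cone times only. The subgraph is thus analytic in one and
the same half-plane in each conjugate soft momentum component: it has no
final-state poles. This is the condition under which the contours can be
deformed out of the Glauber region, after which Ward identities decouple the
soft and collinear sectors with past-pointing Wilson
lines~\cite{CSS,Collins}. The role of causality here was emphasized in
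Ref.~\cite{AS}. For $A$ the condition is met only after summing over final
states, while for $F$ it holds state by state.

Consequently $\tilde\si_{\rm in}$ has the form of \eq{fact} and obeys its
renormalization group equations, with the measurement in $\tilde B$ and
$\tilde S$ acting on in-states.

We now determine the order at which $\Delta\tilde\si$ starts. Writing
$\cS=e^{\img\cN}$ with Hermitian $\cN$,
\begin{equation}\label{eq:comm}
\cS^\dagger\cM\cS-\cM=-\img[\cN,\cM]-\tfrac12[\cN,[\cN,\cM]]+\dots\,.
\end{equation}
The operator $\cN$ annihilates states with fewer than two partons. It starts at
order $g_s^2$ with the tree-level $2\to2$ amplitude. The $n$-parton component
of $F$ is of order $g_s^n$. The double commutator therefore starts at
$g_s^8$, where only two-parton states enter.

For the single commutator we use time reversal, combined with a rotation by
$\pi$ around the transverse axis orthogonal to $\vec b$. This antiunitary
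operation $\Theta$ preserves the beam momenta, the helicities and $\cM$. It
maps $\cS$ to $\cS^\dagger$, so it also preserves $\cN$. Write
$F=F_e+\img F_o$, with $F_e$ and $F_o$ invariant under $\Theta$. Tree
amplitudes have no absorptive part, so with a suitable overall phase $F_o$
starts at one loop. Since $\img[\cN,\cM]$ is Hermitian and odd under $\Theta$,
only the interference of $F_e$ with $F_o$ survives. This again starts at
$g_s^8$, with two-parton states and tree-level $\cN$.

Thus $\Delta\tilde\si$ vanishes through three loops, in line with
Ref.~\cite{FSS}. At four loops it requires only the tree-level $2\to2$
amplitude, and the two-parton component of $F$ with its one-loop phase. The
Lipatov vertex, which is part of the $2\to3$ amplitude, first enters at five
loops.

The same counting applies to $\tilde B$ and $\tilde S$ separately, so their
in-state and out-state versions agree through three loops. Their four-loop
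terms do not contribute when $z_1$ and $z_2$ are both below one. Moreover, the
renormalization group fixes all four-loop terms $L^n$ with $n\geq2$ from
three-loop ingredients and the cusp anomalous dimension. For these two parts of
the cross section, $\Delta\tilde\si$ is precisely the correction to \eq{fact}
and its resummation.

%======================================================================
\section{Four-loop calculation}\label{sec:calc}
%======================================================================

\subsection{Two-parton kernel}

Let spectator 1 be emitted from the first beam and spectator 2 from the second.
An incoming (anti)quark leaves a gluon as spectator, and an incoming gluon
leaves an (anti)quark. With $k^\pm=|\vec k_\perp|e^{\pm y}$, their large
momentum components are
\begin{equation}
p_1\equiv k_1^+=Qe^{Y}\,\frac{1-z_1}{z_1}\,,\qquad
p_2\equiv k_2^-=Qe^{-Y}\,\frac{1-z_2}{z_2}\,.
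\end{equation}
We write their transverse momenta as complex numbers $k_{1,2}$ and define
\begin{equation}
K=k_1+k_2\,,\quad w=\frac{k_1}{K}\,,\quad u=|w|^2\,,\quad v=|1-w|^2\,,\quad
\ell_u=\ln u\,,\quad\ell_v=\ln v\,,\quad\ell=\ell_u-\ell_v\,.
\end{equation}

Each tree-level splitting carries one unit of orbital angular momentum, so its
amplitude is proportional to $1/k_i$ or $1/\bar k_i$. Let $h_i=\pm$ be the sign
of this angular momentum relative to the spin of the annihilating parton.
Labeled by the incoming parton, the helicity-dependent splitting functions are
\begin{equation}
P_q^+=\frac{C_Fz^2}{1-z}\,,\qquad P_q^-=\frac{C_F}{1-z}\,,\qquad
P_g^+=T_Fz^2\,,\qquad P_g^-=T_F(1-z)^2\,.
\end{equation}
The annihilating quark and antiquark have parallel spins. Up to complex
conjugation, the $w$ dependence of the tree amplitude is therefore fixed by
$h=h_1h_2$,
\begin{equation}
\psi^+=\frac{1}{w(1-w)}\,,\qquad\psi^-=\frac{1}{w(1-\bar w)}\,.
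\end{equation}
Different $h_i$ belong to different external helicities and do not interfere.

Because $F$ factorizes, its one-loop phase is the sum of the phases of the two
splittings and a constant. These can be read off from states with a single
spectator, for which $F=A$. The infrared poles of a one-loop amplitude contain
the phase $\img\al_s\T\cdot\T'/(2\epsilon)$ for a pair of incoming partons with
color charges $\T,\T'$~\cite{Catani}. Let $C_i$ and $C_{{\rm in},i}$ be the
Casimirs of the spectator and its parent. The emission changes $\T\cdot\T'$
from $-C_F$ to $(C_i-C_{{\rm in},i}-C_F)/2$. The one-loop splitting amplitude
scales as $(\mu^2/|k_i|^2)^\epsilon$, so the pole determines the logarithm:
\begin{equation}\label{eq:F}
F\propto\bigl[1-\img\al_s(\kappa_1\ell_u+\kappa_2\ell_v)\bigr]\psi^h\,,\qquad
\kappa_i=\tfrac14\bigl(C_i+C_F-C_{{\rm in},i}\bigr)\,.
\end{equation}
This is $N_c/4$ for a gluon spectator and $-1/(4N_c)$ for a quark. We omitted
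$w$-independent phases and real corrections, which drop out of
$\Delta\tilde\si$ at this order.

For $p_1p_2\gg|K|^2$ the $2\to2$ amplitude reduces to gluon exchange. It
conserves $p_1$, $p_2$, $K$ and the helicities. In terms of the transverse
separation $r$ of the spectators~\cite{RS},
\begin{equation}\label{eq:N}
\cN=\al_s\,\T_1\!\cdot\!\T_2\,R\,,\qquad R=\ln\frac{r^2|K|^2}{b_0^2}\,.
\end{equation}
The infrared-divergent constant that should be added to $R$ cancels in the
commutators of \eq{comm}.

We write $t_n$ for the tree-level expectation value of $(\T_1\cdot\T_2)^n$.
Dropping terms that are odd under $\Theta$, we have
$|A|^2-|F|^2=\al_s^2|\psi^h|^2g^h$ with
\begin{equation}\label{eq:gdef}
g^h=t_2\biggl(\Bigl|\frac{R\psi^h}{\psi^h}\Bigr|^2
-\re\frac{R^2\psi^h}{\psi^h}\biggr)
+2t_1\,\re\frac{[R,\kappa_1\ell_u+\kappa_2\ell_v]\psi^h}{\psi^h}\,.
\end{equation}
The $t_2$ term is the spectator-spectator ladder, first computed in
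Ref.~\cite{SYZ}. The $t_1$ term is its interference with the phase of the
splittings. It is of the same order and is needed for a complete result. The
integrals in Appendix~\ref{app:int} give
\begin{align}\label{eq:g}
g^+&=t_2\,g_0(w)+t_1\bigl[\kappa_1g_1(w)+\kappa_2g_1(1-w)\bigr]\,,&
g^-&=\tfrac12(c_1+c_2)\,\ell_u\ell_v\,,\nn\\
g_0&=\tfrac12(u+v-1)\,\ell^2\,,&
g_1&=4D(w)\,\im w-\ell_u\ell\,\re w\,.
\end{align}
Here $D(w)=\im{\rm Li}_2(w)+\arg(1-w)\ln|w|$ is the Bloch-Wigner function. The
color factors are given in Appendix~\ref{app:color}, and in every channel they
combine to
\begin{equation}\label{eq:c}
c_i\equiv t_2+2\kappa_it_1=\frac{C_i}{4C_F}\,.
\end{equation}

The collinear poles of $|\psi^h|^2=1/(uv)$ also generate contact terms at $w=0$
and $w=1$, which are derived in Appendix~\ref{app:int}. Acting on a function
$f(w)$, the full kernel is
\begin{equation}\label{eq:kernel}
\langle f\rangle_h=\int\!\frac{\df^2w}{\pi\,uv}\,g^h(w)f(w)
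-2\zeta_3\bigl[c_1f(0)+c_2f(1)\bigr]\,.
\end{equation}
The integral converges. The moments that we need are listed in
Table~\ref{tab:mom}.

\begin{table}[h]
\begin{tabular}{c|cccc}
\hline\hline
 & $f=1$ & $f=\ell_u$ or $\ell_v$ & $f=u-v$ & $f=(u-v)\ell$\\ \hline
$g=g_0$ & 4 & 0 & 0 & 24\\
$g=g_1$ & 4 & 0 & $-4$ & 4\\
$g=\ell_u\ell_v$ & 4 & 0 & 0 & 0\\
\hline\hline
\end{tabular}
\caption{The integrals $\int\df^2w\,gf/(\pi uv)$ in units of $\zeta_3$, derived
in Appendix~\ref{app:mom}.\label{tab:mom}}
\end{table}

There are three checks. First, the column $f=1$ gives $\langle1\rangle_h=0$, as
unitarity demands. This holds separately for $t_2$, $t_1\kappa_1$ and
$t_1\kappa_2$, between terms that were calculated independently. Second, for
$|k_1|\ll|k_2|$ the one-loop phase of $A$ is
$-\al_s(\T_1\cdot\T_2+\kappa_1)\ell_u$. By color conservation this equals
$-\frac12\al_s\T_1\cdot(\T_2+\T_{{\rm in},2})\ell_u$, where $\T_{{\rm in},2}$
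is the charge brought in by the second beam. This is the known phase of a
spacelike splitting~\cite{CdFR}. Third, for two gluons the leading-color terms
cancel in $c_i$, so $g^-$ vanishes in the planar limit. In planar
$\mathcal N=4$ Yang-Mills theory the double spacelike splitting is described by
the multi-Regge six-gluon amplitude~\cite{DVZ}. For this helicity configuration
its two-loop remainder is indeed purely imaginary~\cite{LP}, and drops out of
the squared amplitude.

\subsection{Cross section}

For $z_{1,2}<1$ the spectators are in opposite hemispheres, and
$|\vec\tau_a|=|K|^{1+a}(p_1p_2)^{-a/2}\,|\hat\tau(w)|$ with
\begin{equation}\label{eq:tauhat}
\hat\tau=e^{-a\eta}\,w\,u^{a/2}+e^{a\eta}\,(1-w)\,v^{a/2}\,,\qquad
\eta=\frac12\ln\frac{p_1}{p_2}=Y+\frac12\ln\frac{z_2(1-z_1)}{z_1(1-z_2)}\,.
\end{equation}
The transverse phase space is
\begin{equation}
\frac{\df^2k_1}{\pi|k_1|^2}\,\frac{\df^2k_2}{\pi|k_2|^2}
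=\frac{\df^2K}{\pi|K|^2}\,\frac{\df^2w}{\pi\,uv}\,.
\end{equation}
Averaging over the angle of $K$ turns $\cM$ into $J_0(b|\vec\tau_a|)$. Since
$\langle1\rangle_h=0$, we may subtract the same expression with $\hat\tau=1$.
The remaining integral converges:
\begin{equation}
\int_0^\infty\!\frac{\df|K|^2}{|K|^2}
\Bigl[J_0\bigl(\beta|K|^{1+a}|\hat\tau|\bigr)-J_0\bigl(\beta|K|^{1+a}\bigr)\Bigr]
=-\frac{\ln|\hat\tau|^2}{1+a}\,,
\end{equation}
for any $\beta>0$. The four-loop violation of \eq{fact} for $z_{1,2}<1$ is thus
\begin{align}
\Delta\tilde\si&=\frac{\al_s^4}{4\pi^2}\sum_q\si_{0,q}\sum_{i,j}
\int\!\frac{\df z_1}{z_1}\frac{\df z_2}{z_2}\,
f_i\Bigl(\frac{x_1}{z_1}\Bigr)f_j\Bigl(\frac{x_2}{z_2}\Bigr)
\sum_{h_1,h_2}P_i^{h_1}(z_1)P_j^{h_2}(z_2)\,\cG^{h_1h_2}(a,\eta)\,,
\label{eq:master}\\
\cG^h(a,\eta)&=\frac{1}{1+a}\biggl[4\zeta_3\,a\eta\,(c_1-c_2)
-\int\!\frac{\df^2w}{\pi\,uv}\,g^h(w)\ln|\hat\tau(w)|^2\biggr]\,.
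\label{eq:G}
\end{align}
Here $i=q,g$ and $j=\bar q,g$, and $\cG^h$ depends on the channel through the
color factors. The result is infrared finite, so the parton distributions
$f_i$ are unaffected. It vanishes at $a=0$, where $\hat\tau=1$.

For large $|a\eta|$ one term in $\hat\tau$ dominates, except in an
exponentially small disk around $w=0$ or $w=1$. The first two columns of
Table~\ref{tab:mom} then give
\begin{equation}\label{eq:asym}
\cG^h=-8\zeta_3\,\frac{|a\eta|}{1+a}\times
\begin{cases}c_2\,,&a\eta\to+\infty\,,\\ c_1\,,&a\eta\to-\infty\,,\end{cases}
\end{equation}
up to exponentially small terms. Factorization is therefore violated for every
$a\neq0$.

It cannot be rescued by redefining the beam functions, or by adding finitely
many products of a function of $z_1$ and a function of $z_2$. If
\eq{master} had such a form, so would its limit $z_{1,2}\to1$ in the $q\bar q$
channel. The translates in $\eta$ of $\cG^++\cG^-$ would then span a
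finite-dimensional space, making it a finite sum of polynomials times
exponentials. No such function approaches a nonzero multiple of $|\eta|$ at
both ends.

At fixed $z_{1,2}$, \eq{master} is independent of $b$ and so corresponds to
$\delta^2(\vec\tau_a)$. This is how it is compatible with the cancellation in
the spectrum found in Ref.~\cite{SYZ}. However, for gluon spectators the $z_i$
integrals diverge at $z_i\to1$. They are cut off in a $b$-dependent way, which
does change the spectrum.

\subsection{Large logarithms}

Eq.~\eqref{eq:tauhat} fails once a gluon is soft enough to reach central
rapidities. The kernel in \eq{kernel} remains valid, since by boost invariance
it only requires $p_1p_2\gg|K|^2$. We take $|a|L\gg1$ and use the variables
\begin{equation}
s=\ln\frac{|K|b}{b_0}\,,\qquad y_1=\ln\frac{p_1}{|K|}\,,\qquad
y_2=-\ln\frac{p_2}{|K|}\,,\qquad y_1>y_2\,.
\end{equation}
They range over intervals of length $\mathcal O(L)$, with
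$y_1<L-s+Y$ and $-y_2<L-s-Y$. Each soft gluon has the weight
$(\al_sC_F/\pi)\,\df y_i$, and the remaining measure is $2\,\df s$. We call
parton $i$ allowed ($e_i=1$) if $s<a|y_i|$ and vetoed ($e_i=0$) otherwise. The
three-dimensional bulk of this region gives $L^3$, and its surfaces can give
$L^2$.

In the bulk, the measurement equals $e_1e_2$ for generic $w$, up to terms that
are small or oscillate rapidly. At $w=0$ parton 1 is collinear to the beam and
does not contribute to $\vec\tau_a$, so the measurement is $e_2$. At $w=1$ it
is $e_1$. Hence
\begin{equation}\label{eq:bulk}
\langle\cM\rangle_h=2\zeta_3\bigl[(c_1+c_2)e_1e_2-c_1e_2-c_2e_1\bigr]
=-2\zeta_3\bigl[c_1(1-e_1)e_2+c_2(1-e_2)e_1\bigr]\,.
\end{equation}
One parton must be vetoed while the other, at the same transverse momentum, is
allowed. The color factor is that of the vetoed parton.

There are three types of surface.

(i) One parton is close to the line $s=a|y|$. Replacing $J_0$ by a step
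function makes no error at order $L^2$, because
$\int_0^\infty\df x\,[J_0(x)-\theta(b_0-x)]/x=0$. Using $|k_i|$ rather than
$|K|$ in the step function displaces the line by an amount proportional to
$\ell_u$ or $\ell_v$. The integral of this displacement against $g^h$ vanishes
by Table~\ref{tab:mom}. So there is no $L^2$ term.

(ii) The rapidities are close, $p_1p_2\sim|K|^2$. Here \eq{kernel} does not
apply, but the exact kernel still annihilates constants by unitarity. The
measurement is constant unless the pair lies near the line $s=a|y|$. That
leaves a one-dimensional region, which contributes $\mathcal O(L)$. The limit
of small pair mass adds no logarithm, because $\vec\tau_a$ is infrared and
collinear safe.

(iii) One parton is hard and collinear to a beam, and may be a quark.
Integrating the full splitting function instead of its soft limit extends the
rapidity interval at the first beam by
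\begin{equation}\label{eq:rho}
\rho_1=\frac{1}{2f_q(x_1)}\int_{x_1}^1\!\frac{\df z}{z}
\biggl[\frac{1+z^2}{(1-z)_+}f_q\Bigl(\frac{x_1}{z}\Bigr)
+\frac{T_F}{C}\bigl(z^2+(1-z)^2\bigr)f_g\Bigl(\frac{x_1}{z}\Bigr)\biggr]\,,
\end{equation}
and similarly by $\rho_2$ at the second. For $a>0$ the forward parton is the
allowed one and $C=C_F$. For $a<0$ it is the vetoed one. A quark then has the
relative weight $C_F/C_A$ by \eq{c}, so $C=C_A$.

Both allowed and vetoed partons exist for $s=ay_0$ with $0<y_0<L/(1+a)$. The
central interval $|y|<y_0$ has length $2y_0$, and the two forward intervals have
total length $2[L-(1+a)y_0]+\rho_1+\rho_2$. For either sign of $a$, one parton
must be central and the other forward. Each such pair occurs once in the region
$y_1>y_2$. For each quark flavor we therefore obtain
\begin{align}\label{eq:logs}
\frac{\Delta\tilde\si}{\si_{0,q}f_q(x_1)f_{\bar q}(x_2)}
&=-2\zeta_3\,\al_s^2\,\frac{C_A}{4C_F}\Bigl(\frac{\al_sC_F}{\pi}\Bigr)^2
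\,2|a|\int_0^{L/(1+a)}\!\df y_0\;2y_0\,
\bigl[2L-2(1+a)y_0+\rho_1+\rho_2\bigr]+\mathcal O(L)\nn\\
&=-\frac{2\pi^2\zeta_3}{3}\,C_FC_A\Bigl(\frac{\al_s}{\pi}\Bigr)^4
\frac{|a|}{(1+a)^2}\Bigl[L^3+\frac32(\rho_1+\rho_2)L^2\Bigr]+\mathcal O(L)\,.
\end{align}
The same expression holds for the cumulative distribution, with
$L=\ln(Q/\tau_{\rm cut})$. A term $\al_s^4L^3$ in $\ln\tilde\si$ is of NNLL
order, so the resummation of \eq{fact} at that order is incomplete for all
$a\neq0$. The color factor is suppressed by $1/N_c^2$ relative to a planar
four-loop term.

The vector sum in \eq{tau} played no role in deriving the kernel or the
logarithms. For the scalar angularity $\sum_i|\vec k_{\perp,i}|e^{-a|y_i|}$
with Laplace variable $\nu$, Eqs.~\eqref{eq:master}, \eqref{eq:G} and
\eqref{eq:logs} hold with
\begin{equation}
\hat\tau=e^{-a\eta}u^{(1+a)/2}+e^{a\eta}v^{(1+a)/2}\,,\qquad
L=\ln(Q\nu e^{\gamma_E})\,.
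\end{equation}
In particular, beam thrust ($a=1$) receives the correction
$-\frac16\pi^2\zeta_3C_FC_A(\al_s/\pi)^4L^3$. This does not contradict
Ref.~\cite{BHNS}. The higher logarithms found there, from five loops on, follow
from one-loop anomalous dimensions, which do not contain this $\zeta_3$ term.

\subsection{Approach to $a=0$}

We now take $a\to0$ at fixed kinematics. From \eq{tauhat},
\begin{equation}
\ln|\hat\tau|^2=a\Bigl[\tfrac12(\ell_u+\ell_v)+\tfrac12(u-v)\ell
-2\eta(u-v)\Bigr]+\dots\,.
\end{equation}
The expansion fails for $|w|\gtrsim1/|a|$, but this region contributes only
$a^2$ times powers of $\ln|a|$. Up to such terms, Table~\ref{tab:mom} gives
\begin{equation}\label{eq:small}
\cG^+=-2\zeta_3\,a\,\bigl[6t_2+t_1(\kappa_1+\kappa_2)\bigr]\,,\qquad
\cG^-=4\zeta_3\,a\,\eta\,(c_1-c_2)\,.
\end{equation}

In the $q\bar q$ channel $\cG^-=0$ and
$\cG^+=-\zeta_3\,a\,C_A(5N_c^2+12)/(4C_F)$ at this order. Soft gluons have
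$h=\pm$ with equal weight, and those in opposite hemispheres fill an area
$L^2$ in $(y_1,y_2)$. For two gluons in the same hemisphere, the term linear in
$a$ is a constant plus a function that is odd under $w\to1-w$. The kernel is
even, so these do not contribute at order $L^2$. For $|a|L\ll1$ this channel
gives
\begin{equation}\label{eq:smallL}
\frac{\Delta\tilde\si}{\tilde\si_{\rm Born}}=
-\frac{\pi^2\zeta_3}{8}\,C_FC_A\,(5N_c^2+12)
\Bigl(\frac{\al_s}{\pi}\Bigr)^4a\,\bigl[L^2+\mathcal O(L)\bigr]\,.
\end{equation}
Unlike \eq{logs}, this is of leading color and changes sign with $a$.

An independent additional scattering behaves differently. It has no net
transverse momentum, so it adds a vector of size $\mathcal O(a)$ with a random
direction to $\vec\tau_a$. This changes $\tilde\si$ only at order $a^2$. The
linear term in \eq{smallL} has no counterpart in such a model of MPI.

%======================================================================
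\section{Conclusions}\label{sec:concl}
%======================================================================

We calculated the first violation of factorization for vector angularities in
Drell-Yan production. Expressing the amplitude through in-states reduces the
four-loop problem to the rescattering of two partons. The result,
\eq{master}, is nonzero for every $a\neq0$ and cannot be absorbed into beam
functions. Its endpoints give the NNLL term in \eq{logs}, which also affects
beam thrust. The smooth return to factorization at $a=0$ anticipated in
Ref.~\cite{BNW} is made quantitative by Eqs.~\eqref{eq:small} and
\eqref{eq:smallL}.

The effect is small at this order. For $\al_s=0.15$, $L=3$ and $a=1$,
\eq{intro} amounts to about $10^{-3}$ of the Born cross section. This suggests
that the large MPI effects seen in Ref.~\cite{BNW} originate from higher orders
or power corrections. We have not calculated the single-logarithmic and
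constant terms at the endpoints, which require the two-parton kernel at finite
rapidity separation. At five loops three-parton states and the Lipatov vertex
enter, and \eq{split} provides a starting point for including them.

\appendix
\section{}

\subsection{Color factors}\label{app:color}

In every channel the tree-level color structure is $(T^bT^a)_{ji}$, with norm
$N_cC_F^2$. Two of its four indices belong to the spectators.

Summing over the colors in beam $i$ replaces the charge of the spectator by
$-2\kappa_i/C_F$ times that of the annihilating parton, since the scalar
product of these charges is $-2\kappa_i$. The annihilating partons form a
singlet, so $t_1=-4\kappa_1\kappa_2/C_F$.

For $t_2$ we project the spectators on irreducible representations. Two gluons
are in the singlet with probability $1/(N_c^2-1)$ and otherwise in the adjoint,
with $\T_1\cdot\T_2=-N_c$ and $-N_c/2$. For a quark and antiquark the
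probabilities are the same and the eigenvalues are $-C_F$ and $1/(2N_c)$. A
gluon and quark are in the fundamental with probability $1/(N_c^2-1)^2$, as
follows from $T^aT^bT^a=-T^b/(2N_c)$. The eigenvalue is then $-N_c/2$, and
otherwise it is $\pm1/2$. By spectator flavor,
\begin{align}
gg:&\quad t_1=-\frac{N_c^2}{4C_F}\,,&
t_2&=\frac{N_c(N_c^2+2)}{8C_F}\,,\nn\\
gq,\ \bar qg:&\quad t_1=\frac{1}{4C_F}\,,&
t_2&=\frac{N_c}{8C_F}\,,\nn\\
\bar qq:&\quad t_1=-\frac{1}{4N_c^2C_F}\,,&
t_2&=\frac{N_c^4-N_c^2-1}{8N_c^3C_F}\,.
\end{align}
Substituting these values gives \eq{c}.

\subsection{Glauber integrals}\label{app:int}

Define
\begin{equation}
G(\al)=e^{2\gamma_E\al}\,\frac{\Gamma(1+\al)}{\Gamma(1-\al)}
=1-\tfrac23\zeta_3\al^3+\mathcal O(\al^5)\,.
\end{equation}
The Fourier transform of $u^\al/w$ is that of $1/w$ times $G(\al)e^{-\al R}$.
Therefore
\begin{equation}\label{eq:power}
e^{\img\lambda R}\,\frac{u^\al}{w}
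=\frac{G(\al)}{G(\al-\img\lambda)}\,\frac{u^{\al-\img\lambda}}{w}\,,
\qquad\text{so}\qquad
R\,\frac1w=-\frac{\ell_u}{w}\,,\quad R\,\frac{\ell_u}{w}=-\frac{\ell_u^2}{w}\,.
\end{equation}
The operator $R$ is real and translation invariant, with kernel
$-1/(\pi|w-w'|^2)$ away from $w'=w$. It commutes with
$\partial=\partial/\partial w$ and satisfies
\begin{equation}\label{eq:cauchy}
[R,w]f=\int\!\frac{\df^2w'}{\pi}\,\frac{f(w')}{\bar w-\bar w'}\,,\qquad
\partial\,[R,w]f=f\,.
\end{equation}
For $f=\ell_u/(1-w)$ this implies
$\partial[(1-w)Rf]=R(1/w)+f=-\ell_u/w+\ell_u/(1-w)$. Using
$\partial(2\img D)=-\ell_v/(2w)-\ell_u/[2(1-w)]$, we find
\begin{equation}\label{eq:Rl}
R\,\frac{\ell_u}{1-w}=-\frac{\frac12\ell_u(\ell_u+\ell_v)+2\img D}{1-w}\,.
\end{equation}
The numerator is single valued and grows logarithmically, which fixes it up to
a constant. The constant is fixed by the absence of a pole at $w=1$.

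Since $\psi^+=1/w+1/(1-w)$, Eqs.~\eqref{eq:power} and \eqref{eq:Rl} give
\begin{equation}
R^n\psi^+=\frac{(-\ell_u)^n}{w}+\frac{(-\ell_v)^n}{1-w}\quad(n=1,2)\,,\qquad
[R,\ell_u]\psi^+=-w\bigl(\tfrac12\ell_u\ell+2\img D\bigr)\psi^+\,.
\end{equation}
The commutator with $\ell_v$ follows from $w\to1-w$. For $\psi^-$, the solution
of \eq{cauchy} that decays at infinity is
\begin{equation}
w\,R(\ell_u^n\psi^-)=R\,\frac{\ell_u^n}{1-\bar w}
-\frac{\ell_u^{n+1}}{(n+1)(1-\bar w)}\,.
\end{equation}
Using the complex conjugate of \eq{Rl} and the symmetry $w\to1-\bar w$,
\begin{equation}
R\psi^-=-(\ell_u+\ell_v)\psi^-\,,\qquad
[R,\ell_u]\psi^-=[R,\ell_v]\psi^-
=\bigl(\tfrac12\ell_u\ell_v+2\img D\bigr)\psi^-\,.
\end{equation}
These also determine $R^2\psi^-$. Inserting them in \eq{gdef} yields \eq{g}.

For the contact terms we regulate the collinear poles by multiplying $F$ by
$(uv)^\delta$. Near $w=0$ we then have $F\simeq u^\al/w$ with
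$\al=\delta-\img\al_s\kappa_1$. Applying \eq{power} with
$\lambda=\al_s\T_1\cdot\T_2$ and averaging over color,
\begin{equation}
|A|^2-|F|^2\simeq-4\zeta_3\,\al_s^2\,(t_2+2\kappa_1t_1)\,\delta\,u^{2\delta-1}
\;\longrightarrow\;-2\pi\zeta_3\,\al_s^2\,c_1\,\delta^2(w)
\qquad(\delta\to0^+)\,.
\end{equation}
The point $w=1$ is treated in the same way. The result does not depend on the
regulator. The term at $w=0$ cannot involve $\kappa_2$, so unitarity and the
symmetry between the beams fix both contact terms from $g^h$ alone.

\subsection{Moments}\label{app:mom}

With $\si=\al+\beta$, the standard two-dimensional integral is
\begin{equation}
\int\!\frac{\df^2w}{\pi\,uv}\,u^\al v^\beta=\frac{\si}{\al\beta}\,\Omega\,,\qquad
\Omega=\frac{G(\al)G(\beta)}{G(\si)}
=1+2\zeta_3\,\al\beta\si+(\text{degree}\geq5)\,.
\end{equation}
Shifting $\al$ and $\beta$ by integers, and using $2\,\re w=1+u-v$, an extra
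factor in the integrand replaces $\si/(\al\beta)$ as follows:
\begin{gather}
u-v\to\frac{\al-\beta}{\al\beta}\,,\qquad
\re w\to\frac1\beta\,,\qquad
u+v-1\to-\frac2\si\,,\nn\\
(u-v)\,\re w\to\frac1\beta-\frac1\si-\frac1{1+\si}\,,\qquad
(u-v)(u+v-1)\to-\frac{2(\al-\beta)}{\si(1+\si)}\,.
\end{gather}
Logarithms are generated by $\ell_u\to\partial_\al$ and
$\ell_v\to\partial_\beta$ at $\al=\beta=0$, and these derivatives remove all
poles. This gives the first and last rows of Table~\ref{tab:mom}. For the term
$-\ell_u\ell\,\re w$ in $g_1$ it gives $(-2,0,-4,-4)\,\zeta_3$.

For the remaining term in $g_1$, regard $u=x^2$ and $v=(x-e)^2$ as distances in
four Euclidean dimensions, with $e^2=1$. Then
\begin{equation}
\int\!\frac{\df^2w}{\pi\,uv}\,4D\,\im w\;f
=\int\!\frac{\df^4x}{\pi^2}\,\frac{\Phi f}{uv}\,,\qquad
\Phi=\frac{2D}{\im w}
=\int\!\frac{\df^4y}{\pi^2}\,\frac{1}{y^2(y-e)^2(y-x)^2}\,.
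\end{equation}
For $f=1$ this is the two-loop kite integral, equal to $6\zeta_3$~\cite{CT}.
The measure is invariant under $w\to1/w$ and $w\to1-w$, so the moments of
$\ell_u$, $\ell_v$ and $u-v$ vanish. For $f=(u-v)\ell$ we integrate by parts,
using
\begin{equation}
\frac{(u-v)\ell}{uv}=\frac1{uv}-\frac18\,\partial_x^2\,\ell^2\,,\qquad
\partial_x^2\,\Phi=-\frac4{uv}\,,\qquad
\int\!\frac{\df^4x}{\pi^2}\,\frac{u^\al v^\beta}{uv}
=-\frac{\Omega}{\si(1+\si)}\,.
\end{equation}
The last relation gives $\int\df^4x\,\ell^2/(\pi^2uv)=4\zeta_3$, so this moment
is $6\zeta_3+2\zeta_3$. Adding $(6,0,0,8)\,\zeta_3$ to the previous
contribution gives the middle row of Table~\ref{tab:mom}.

\end{document}
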